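\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\epsilon}

\begin{document}
\title[Fractional matchings in large uniformity]{Fractional matchings in hypergraphs of large uniformity and the Erd\H{o}s matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each integer $s\ge2$ and all large $k$, we determine the maximum number of edges in an $n$-vertex $k$-uniform hypergraph with fractional matching number at most $s$, for every $n$ outside an interval of length less than $0.35s$.
As a consequence, we obtain the exact minimum $d$-degree that forces fractional matching number greater than $s$, for all $1\le d<k$ and all $n>sk$. When $n\ge(s+1)k$, this holds with no condition on $k$.
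The proofs combine Ling's work on Samuels' conjecture with two couplings for sampling without replacement.
We do not settle the Erd\H{o}s Matching Conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fractional matchings via minimum degree conditions}

A \emph{$k$-graph} $H$ on $[n]$ is a family of $k$-subsets of $[n]$, called edges.
For $0\le d<k$, its \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a given $d$-set, so that $\delta_0(H)=|H|$.
We write $\nu(H)$ for the largest number of pairwise disjoint edges.
A \emph{fractional matching} gives the edges nonnegative weights, with total at most $1$ at each vertex, and $\nu^*(H)$ is the largest possible sum of these weights.
By linear programming duality, $\nu^*(H)$ is also the least total weight of a \emph{fractional cover}, that is, a function $w:[n]\to[0,\infty)$ such that $w(A):=\sum_{v\in A}w(v)\ge1$ for every edge $A$.
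For a positive integer $s$, let
\[
\phi_d^s(k,n):=\max\{\delta_d(H): H\text{ is a $k$-graph on $[n]$ with }\nu^*(H)\le s\}.
\]
This quantity is of interest for $n>sk$, since $\nu^*(H)\le n/k$ always holds.
The \emph{cover} $G(s)$, which consists of all $k$-sets meeting $[s]$, shows that
\begin{equation}\label{eq:lower}
\phi_d^s(k,n)\ge\binom{n-d}{k-d}-\binom{n-d-s}{k-d}.
\end{equation}

Fractional thresholds govern the degree conditions for perfect matchings \cite{AFHRRS}.
For fixed $k$ and $n\to\infty$, K\"uhn, Osthus and Townsend \cite{KOT} and Han \cite{Han} gave general upper bounds on them.
The recent proofs of Feige's conjecture \cite{FHWYZZ,NW} determine them asymptotically for all $d\ge1$ (see \cite{MS}), and exact thresholds for perfect matchings with large $n$ were then obtained in \cite{HLWY}.
Our first result allows $n$ to be comparable with $k$.

\begin{theorem}\label{thm:deg}
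For every integer $s\ge1$ there is $k_1$ with the following property. Let $1\le d<k$ and $n>sk$. If $n\ge(s+1)k$ or $k\ge k_1$, then
\[
\phi_d^s(k,n)=\binom{n-d}{k-d}-\binom{n-d-s}{k-d}.
\]
\end{theorem}

We deduce Theorem~\ref{thm:deg} from the case $d=0$, which is the main subject of the paper.

\subsection{The Erd\H{o}s Matching Conjecture}

The integral problem for $d=0$ goes back to 1965.

\begin{conjecture}\cite{Erdos}\label{conj:erdos}
Let $n\ge(s+1)k$. Every $k$-graph $\F$ on $[n]$ with $\nu(\F)\le s$ satisfies
\[
|\F|\le\max\left\{\binom{(s+1)k-1}{k},\ \binom nk-\binom{n-s}k\right\}.
\]
\end{conjecture}

Frankl \cite{Frankl} proved this for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FK} proved it for $n\ge\frac53sk-\frac23s$ when $s$ is large.
For fixed $k$ and large $s$, Cao, Liu and Zhang \cite{CLZ} reached $n\ge(k+1)s$, and $n\ge(k+0.6)s$ for $k\ge5$.
Chi, Sun and Wang \cite{CSW} then proved the conjecture for fixed $k$, large $s$ and all $n\ge(s+1)k$.
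They did so by first settling its asymptotic fractional version, which is equivalent to a tail inequality conjectured in \cite{LMS}.

\subsection{The fractional problem in large uniformity}

Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} asked for the maximum size of a $k$-graph with given fractional matching number.
They observed that this is the optimal allocation problem in a model of distributed storage.
For an integer bound $s$ the answer is $\phi_0^s(k,n)$, and the natural candidates are the cover $G(s)$ and the \emph{clique} $\binom{[sk]}k$.
We treat the regime opposite to that of \cite{CLZ,CSW}, in which $s$ is fixed and $k$ is large.

\begin{theorem}\label{thm:main}
For every integer $s\ge2$ there is $k_0$ such that the following holds for all $k\ge k_0$.
\begin{enumerate}[\rm(i)]
\item If $sk\le n\le sk+s/4$, then $\phi_0^s(k,n)=\binom{sk}k$.
\item If $n\ge sk+\frac35(s-1)$, then $\phi_0^s(k,n)=\binom nk-\binom{n-s}k$.
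\end{enumerate}
\end{theorem}

In a smaller range, no condition on $k$ is needed.

\begin{theorem}\label{thm:all}
Let $k,s\ge1$ and $n\ge(k+1)(s+\frac35)$. Then $\phi_0^s(k,n)=\binom nk-\binom{n-s}k$.
\end{theorem}

Let us compare these statements with earlier work.
Since $\nu\le\nu^*$, Frankl's theorem determines $\phi_0^s(k,n)$ for $n\ge(2s+1)k-s$.
At the other end, the proof of the Manickam--Mikl\'os--Singhi conjecture by Wen and Lv \cite[Theorem 1.8]{WL} determines it for $n=sk+1$ and $s\ge4$.
For fixed $s$, the gap between these two ranges contains about $(s+1)k$ values of $n$. Theorem~\ref{thm:main} leaves a number of values that does not depend on $k$.
Even Conjecture~\ref{conj:erdos} would give no information for $n<(s+1)k$, where $\nu\le s$ holds automatically.

The constants $1/4$ and $3/5$ have the right order. For $n=sk+r$ and $k\to\infty$, the clique omits a proportion $1-(1-1/s)^r+o(1)$ of the $k$-sets, and the cover omits a proportion $(1-1/s)^s+o(1)$. For large $s$ these agree near $r=0.46s$.

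Our results fall short in two ways.
First, they assume $\nu^*\le s$, and we do not prove them under the weaker assumptions $\nu^*<s+1$ or $\nu\le s$. In particular, they give no new case of Conjecture~\ref{conj:erdos}.
Second, Theorem~\ref{thm:main} does not cover $s/4<n-sk<\frac35(s-1)$.

Throughout, given weights $w$, we call a $k$-set $A$ \emph{light} if $w(A)<1$.
No light set is an edge when $w$ is a fractional cover. So each theorem amounts to a lower bound on the number of light sets when $w([n])\le s$.

\section{Proof of Theorem~\ref{thm:all}}

We use Samuels' conjecture, which was proved by Ling.

\begin{theorem}\cite[Theorem 1.1]{Ling}\label{thm:ling}
Let $X_1,\dots,X_k$ be independent nonnegative random variables with means $\mu_1\le\dots\le\mu_k$, where $\sum_j\mu_j<1$. Put $D_i:=1-\sum_{j<i}\mu_j$. Then
\[
\P(X_1+\dots+X_k<1)\ge\min_{1\le i\le k}P_i,\qquad\text{where } P_i:=\prod_{j=i}^k\left(1-\frac{\mu_j}{D_i}\right).
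\]
\end{theorem}

If $1-\sum_j\mu_j\ge\mu_k$, then the minimum is $P_1=\prod_j(1-\mu_j)$. To see this, fix $i<k$, put $D:=D_{i+1}$, and let
\[
f(x):=\frac{D}{D+x}\prod_{j>i}\left(1-\frac{\mu_j}{D+x}\right),
\]
so that $f(0)=P_{i+1}$ and $f(\mu_i)=P_i$.
For $j>i$ we have $D-\mu_j\ge\sum_{l>i}\mu_l$. Hence, for $x\ge0$,
\[
(\log f)'(x)=\frac1{D+x}\left(-1+\sum_{j>i}\frac{\mu_j}{D+x-\mu_j}\right)\le0,
\]
which gives $P_i\le P_{i+1}$.

We also need one numerical estimate, here and in the next section.
Let $\psi(x):=-\log(1-x)/x=\sum_{j\ge0}x^j/(j+1)$, which is strictly increasing on $[0,1)$.
Since $\frac{2j-3}{5j(j+1)}\le\frac1{20}$ for every integer $j\ge1$, we have
\begin{equation}\label{eq:psi}
\left(1-\frac{3x}5\right)\psi(x)=1+\sum_{j\ge1}\frac{2j-3}{5j(j+1)}x^j\le1-\frac x{10}+\frac{x^2}{20(1-x)}\le1\qquad\text{for }0\le x\le\frac23.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
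Let $w(1)\ge\dots\ge w(n)\ge0$ have sum at most $s$. By \eqref{eq:lower}, it suffices to find $\binom{n-s}k$ light sets.

We generate a random $k$-set $A$ by Floyd's algorithm \cite{BF}.
Start with the empty set. For $j=n-k+1,\dots,n$ in turn, choose $t_j\in[j]$ uniformly and independently. Add $t_j$ to the set if it is not yet present, and add $j$ otherwise.
At the step that creates an $i$-subset of $[j]$, each such subset arises from exactly $i$ pairs consisting of a previous set and a value of $t_j$.
By induction, $A$ is uniformly distributed.

The element added at step $j$ has weight at most $w(t_j)$, because $t_j\le j$. Thus
\[
w(A)\le\sum_{j=n-k+1}^nw(t_j).
\]
The summands are independent and $\E w(t_j)\le s/j$. After adding nonnegative constants to them, we may assume that their means equal $s/j$.
Let $x:=(k+1)/(n+\frac12)$, so that $x\le1/(s+\frac35)\le\frac58$. By convexity and \eqref{eq:psi},
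\[
\sum_{j=n-k}^n\frac1j\le\log\frac{n+1/2}{n-k-1/2}=x\psi(x)\le\frac1{1/x-3/5}\le\frac1s.
\]
So the sum of the means is at most $1-s/(n-k)$, while the largest mean is less than $s/(n-k)$.
Theorem~\ref{thm:ling} and the remark after it give
\[
\P(w(A)<1)\ge\prod_{j=n-k+1}^n\left(1-\frac sj\right)=\binom{n-s}k\Big/\binom nk.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Floyd's coupling raises the mean of $w(A)$ by a constant factor, which we cannot afford when $n=sk+O(s)$.
We use instead a coupling that preserves the mean but has a small error, and we show that the error matters only near the two constructions.

\subsection{Two estimates}

The argument in the next lemma is due to Ling \cite{Ling}. We follow its simplified form, due to Y.~Han and presented by Milojevi\'c and Sudakov \cite{MS}.
We include the proof because we need information about the individual factors.

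\begin{lemma}\label{lem:freeze}
Let $X_1,\dots,X_N$ be independent two-valued random variables with mean zero. Suppose that $X_i$ has lower value $-c_i$ and takes its upper value with probability $\theta_i$.
Let $Z:=\sum_iX_i$, let $t$ satisfy $\P(Z<t)>0$, and put $R:=\E[t-Z\mid Z<t]$.
Then there are $u_1,\dots,u_N\ge0$ such that
\[
\P(Z<t)=\prod_i(1-u_i),\qquad\sum_iu_i\le1-\frac tR,\qquad u_i\le\frac{c_i}R,\qquad\P(Z<t,\ X_i>0)\le\theta_i-u_i.
\]
\end{lemma}

\begin{proof}
We \emph{freeze} the variables one at a time, replacing $X_i$ by $-c_i$.
Let $Y\le Z$ be the current sum, and write $\rho(Y):=\E[t-Y\mid Y<t]$.
The variance of $Y$ given $Y<t$ is nonnegative, and it is the sum of $\operatorname{Cov}(Y,X_i\mid Y<t)$ over the unfrozen $i$.
Choose an unfrozen $i$ for which this covariance is nonnegative, and let $Y'$ be the sum obtained by freezing $X_i$.
Then
\[
\E[Y'\mid Y'<t]=\E[Y\mid Y<t,\ X_i=-c_i]\le\E[Y\mid Y<t],
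\]
so $\rho(Y')\ge\rho(Y)$. In particular, $\rho\ge R$ throughout the process.

Define $u_i\ge0$ by $\P(Y<t)=(1-u_i)\P(Y'<t)$.
The final sum is the constant $-\sum_ic_i<t$, which gives the product formula.
Since $Y-Y'$ is independent of $Y'$ and has mean $c_i$,
\[
\rho(Y)\P(Y<t)=\E(t-Y)_+\ge\E\big[(t-Y)\mathbf 1_{Y'<t}\big]=(\rho(Y')-c_i)\P(Y'<t).
\]
Hence $u_iR\le u_i\rho(Y)\le c_i+\rho(Y)-\rho(Y')\le c_i$.
The quantity $\rho$ starts at $R$ and ends at $t+\sum_ic_i$, so summing over $i$ gives $R\sum_iu_i\le R-t$.
Finally,
\[
\P(Z<t,\ X_i>0)\le\P(Y<t,\ X_i>0)=\P(Y<t)-(1-\theta_i)\P(Y'<t)=(\theta_i-u_i)\P(Y'<t).
\]
This shows that $u_i\le\theta_i$ and proves the last inequality.
\end{proof}

We transfer the lemma to $k$-sets by H\'ajek's coupling \cite{Hajek}, which Wen and Lv \cite{WL} also combine with Ling's method.
For the rest of this section $s\ge2$ is fixed, and $o(1)$ refers to $k\to\infty$, uniformly in the weights.

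\begin{proposition}\label{prop:slice}
Let $sk\le N\le sk+s$ and $p:=k/N$. Let $a_1,\dots,a_N$ be reals with sum zero, not all zero, and let $t\ge0$.
For a uniformly random $k$-set $A\subseteq[N]$, put
\[
S:=\sum_{i\in A}a_i,\qquad g:=\P(S<t),\qquad K:=\E(t-S)_+.
\]
Then, for large $k$, there are $R>0$ and $u_1,\dots,u_N\in[0,1)$ such that
\begin{enumerate}[\rm(a)]
\item $R\ge(1-o(1))K/g$;
\item $\sum_iu_i\le1-t/R+o(1)$;
\item $u_i\le p$ if $a_i>0$, and $u_i\le(1-p)|a_i|/R$ if $a_i\le0$;
\item for every set $I$ of at most $s$ indices with $a_i>0$, including $I=\emptyset$,
\[
\P(S<t,\ A\cap I=\emptyset)\ge\prod_{i}(1-u_i)-\sum_{i\in I}(p-u_i)-o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q:=1-p$, and rescale so that $pq\sum_ia_i^2=1$.
Order $[N]$ uniformly at random, and independently choose $M$ with the binomial distribution $\operatorname{Bin}(N,p)$.
Let $A$ consist of the first $k$ elements and $B$ of the first $M$ elements.
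Then $B$ contains each element independently with probability $p$, and
\[
Z:=\sum_{i\in B}a_i=\sum_ia_i(\mathbf 1_{i\in B}-p)
\]
has mean $0$ and variance $1$.

The sum of $j$ of the $a_i$, sampled without replacement, has second moment at most $\frac jN\sum_ia_i^2$. Also $\E|M-k|\le\sqrt{Npq}$. Therefore
\[
\E(S-Z)^2\le(Npq)^{-1/2},\qquad\P(A\cap I\ne B\cap I)\le s\sqrt{pq/N}=o(1).
\]
With $\eta:=k^{-1/8}$, Chebyshev's inequality gives $\P(|S-Z|>\eta)=o(1)$.

Next, $\E Z^4\le3+pq\sum_ia_i^4\le3+1/(pq)$. By H\"older's inequality, $\E(-Z)_+=\frac12\E|Z|\ge\frac12(\E Z^4)^{-1/2}\ge c$, where $c>0$ depends only on $s$.
Put $G:=\P(Z<t-\eta)$ and $K':=\E(t-\eta-Z)_+$. Since $t\ge0$, we have $K'\ge c-\eta$, and by the Cauchy--Schwarz inequality
\[
G\ge\P(Z<-\eta)\ge\frac{(c-\eta)^2}{1+\eta^2}.
\]
The coupling gives $K'\ge K-o(1)$ and $G\le g+o(1)$.
As $K'$ and $G$ are bounded away from zero, $R:=K'/G$ satisfies (a). Moreover, $R\ge c-\eta$.

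Apply Lemma~\ref{lem:freeze} with threshold $t-\eta$ to the variables $a_i(\mathbf 1_{i\in B}-p)$ with $a_i\ne0$, and set $u_i:=0$ when $a_i=0$.
Then (b) holds because $\eta/R=o(1)$.
We have $\theta_i=p$ when $a_i>0$ and $c_i=q|a_i|$ when $a_i<0$, which gives (c).
The lemma also gives
\[
\P(Z<t-\eta,\ B\cap I=\emptyset)\ge\prod_i(1-u_i)-\sum_{i\in I}(p-u_i),
\]
and (d) follows from the coupling.
\end{proof}

\subsection{The clique range}

Here we compare the edges gained outside a clique with those lost inside it, through the expected excess of a random $k$-set over its mean weight. Chi, Sun and Wang \cite{CSW} make the analogous comparison for independent samples.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\rm(i)]
Put $m:=sk$ and $r:=n-m$. The case $r=0$ is trivial, so assume $1\le r\le s/4$. In particular, $s\ge4$.
The clique gives the lower bound.

Let $\nu^*(\F)\le s$, and let $w$ be a minimum fractional cover.
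By complementary slackness, every vertex of positive weight is saturated by a maximum fractional matching. Hence at most $k\nu^*(\F)\le m$ vertices have positive weight.
After relabelling and increasing weights, we may assume that $w$ is supported on $[m]$ and has total $s$.

Order $[m]$ at random, and let $S_j$ be the weight of the first $j$ vertices, so that $\E S_k=1$. Put
\[
g:=\P(S_k<1),\qquad h:=\P(S_{k-1}\ge1),\qquad K:=\E(1-S_k)_+=\E(S_k-1)_+.
\]
Among the $k$-sets not contained in $[m]$, a proportion at most $h$ have weight at least $1$.
Also $\binom mk/\binom nk\ge1-rk/n\ge3/4$. Therefore
\[
|\F|\le(1-g)\binom mk+h\left(\binom nk-\binom mk\right)\le\left(1-g+\frac h3\right)\binom mk.
\]
Suppose for a contradiction that $g<h/3$. Since $h\le1-g$, this implies $g<1/4$.

Condition on the first $k-1$ vertices. If $S_{k-1}\ge1$, then the conditional mean of $S_k-1$ is
\[
S_{k-1}-1+\frac{s-S_{k-1}}{m-k+1}\ge\frac{s-1}{m-k+1}\ge\frac1{k+1}.
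\]
Thus $K\ge h/(k+1)>3g/(k+1)$. In particular, $w$ is not constant on $[m]$.

Apply Proposition~\ref{prop:slice} with $N=m$, $t=0$ and $a_i=w(i)-1/k\ge-1/k$.
By (a), $R\ge(3-o(1))/k$. Since $p=1/s\le1/4$, part (c) gives $u_i\le1/3$ for all $i$ once $k$ is large.
Hence $1-u_i\ge(2/3)^{3u_i}$. By (b), and by (d) with $I=\emptyset$,
\[
g\ge(2/3)^{3+o(1)}-o(1)=\frac8{27}-o(1)>\frac14,
\]
which is a contradiction.
\end{proof}

\subsection{The cover range}

We use the following case of the Kruskal--Katona theorem \cite{Kruskal,Katona}: if $m\ge k$ is an integer, then any $\binom mk$ distinct $k$-sets contain at least $\binom m{k-1}$ distinct $(k-1)$-sets.
The random partition at the end of the proof is in the spirit of Kleitman \cite{Kleitman} and Frankl \cite{Frankl}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\rm(ii)]
By \eqref{eq:lower}, it suffices to prove that any weights $w(1)\ge\dots\ge w(n)\ge0$ with sum at most $s$ have at least $\binom{n-s}k$ light sets.

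If this holds for $n-1$, then it holds for $n$. Indeed, the family $\D$ of light subsets of $[n-1]$ has at least $\binom{n-1-s}k$ members.
Replacing any element of a member of $\D$ by $n$ gives a light set. By the Kruskal--Katona theorem, this produces at least $\binom{n-1-s}{k-1}$ further light sets.
So we may assume that $n=sk+r$ with $r:=\lceil3(s-1)/5\rceil\ge1$. Increasing the weights if necessary, we also assume that $w([n])=s$.

Suppose that there are counterexamples for arbitrarily large $k$. Let $A$ be a uniformly random $k$-set and put $\alpha:=(1-1/s)^s=e^{-\psi(1/s)}$. Then
\begin{equation}\label{eq:counter}
\P(w(A)<1)<\binom{n-s}k\Big/\binom nk=\alpha+o(1).
\end{equation}
The weights are not constant, since otherwise every $k$-set would be light.
Apply Proposition~\ref{prop:slice} with $N=n$, $a_i=w(i)-s/n$ and $t=r/n$, so that $S<t$ exactly when $A$ is light.
Put $\e:=t/R$ and $U:=\max_iu_i$. By (b) we have $\e\le1+o(1)$, so we may pass to a subsequence along which $\e\to\e_0$ and $U\to U_0$.
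Since $a_i\ge-s/n$, part (c) gives
\begin{equation}\label{eq:neg}
u_i\le\frac{(1-p)s}r\,\e\le\frac53\e_0+o(1)\qquad\text{whenever }a_i\le0.
\end{equation}
By \eqref{eq:counter}, and by (d) with $I=\emptyset$,
\begin{equation}\label{eq:cost}
\sum_iu_i\psi(u_i)=-\log\prod_i(1-u_i)\ge\psi(1/s)-o(1).
\end{equation}

We first show that $U_0\le1/s$. Otherwise, since $p<1/s$, the maximum $U$ is eventually attained at an index with $a_i\le0$. Then \eqref{eq:neg} gives $\e_0\ge\frac35U_0$.
Also $U_0\le1-\e_0$ by (b), so $U_0\le5/8$. Now (b) and \eqref{eq:psi} yield
\[
\sum_iu_i\psi(u_i)\le\left(1-\frac35U_0\right)\psi(U_0)+o(1)\le1+o(1).
\]
This contradicts \eqref{eq:cost}, because $\psi(1/s)>1$.

Thus $\psi(u_i)\le\psi(1/s)+o(1)$ for all $i$, while $\sum_iu_i\le1-\e_0+o(1)$.
Comparing with \eqref{eq:cost}, we obtain
\[
\e_0=0,\qquad\sum_iu_i\to1,\qquad\prod_i(1-u_i)\to\alpha.
\]
Moreover, as $\psi$ is strictly increasing, for each fixed $\gamma>0$ the terms $u_i\le1/s-\gamma$ have sum $o(1)$.
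Every term is at most $1/s+o(1)$, so the $s$ largest terms all tend to $1/s$. Let $I$ be their set of indices.
By \eqref{eq:neg}, we have $a_i>0$ for $i\in I$. Hence (d) gives
\begin{equation}\label{eq:avoid}
\P(w(A)<1,\ A\cap I=\emptyset)\ge\alpha-o(1).
\end{equation}

It remains to find light sets that meet $I$. Put $J:=[n]\setminus I$.
Some $x\in J$ has positive weight, since otherwise all $\binom{n-s}k$ of the $k$-subsets of $J$ would be light.
Partition $J$ uniformly at random into classes $B_i$ of size $k-1$, one for each $i\in I$, and a class $L$ of size $r$. Put $A_i:=B_i\cup\{i\}$.
Call the partition \emph{bad} if no $A_i$ is light.
Since the total weight is $s$, a bad partition has $w(L)=0$ and $w(A_i)=1$ for every $i\in I$.

If all weights on $J$ are positive, then no partition is bad.
Otherwise, fix $y\in J$ with $w(y)=0$. With probability at least $1/2$, the vertices $x$ and $y$ lie in different classes.
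Exchanging $x$ and $y$ is an involution on these partitions. It turns a bad partition into one that is not bad, because the set $A_i$ that contained $x$ becomes light.
So in either case $\sum_{i\in I}\P(w(A_i)<1)\ge1/4$.

Each $A_i$ is uniformly distributed among the $k$-sets that meet $I$ exactly in $\{i\}$. These form a proportion $\frac1s(1-1/s)^{s-1}+o(1)$ of all $k$-sets.
Together with \eqref{eq:avoid}, this gives
\[
\P(w(A)<1)\ge\alpha+\frac1{4s}\left(1-\frac1s\right)^{s-1}-o(1),
\]
contradicting \eqref{eq:counter}.
\end{proof}

\section{Proof of Theorem~\ref{thm:deg}}

We pass to a link by the reduction of \cite{AFHRRS}, and then apply Theorems~\ref{thm:main} and~\ref{thm:all}.

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Put $k':=k-d$ and $n':=n-d$. Let $H$ have a fractional cover $w$ of total weight at most $s$.
Let $L$ consist of $d$ vertices of smallest weight, and let $a$ be their average weight. Then $a\le s/n<1/k$.
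For $v\notin L$, define
\[
w'(v):=\frac{w(v)-a}{1-ka}\ge0.
\]
The total of $w'$ is at most $(s-na)/(1-ka)\le s$.
If $B\subseteq[n]\setminus L$ and $B\cup L$ is an edge of $H$, then $w'(B)\ge(1-da-k'a)/(1-ka)=1$.
Thus $\delta_d(H)\le\phi_0^s(k',n')$. By \eqref{eq:lower}, it remains to show that
\begin{equation}\label{eq:link}
\phi_0^s(k',n')\le\binom{n'}{k'}-\binom{n'-s}{k'}.
\end{equation}

This is immediate if $k'=1$. It also holds if $s=1$, because then every edge contains the whole support of a fractional cover of total weight at most $1$.
So assume $k',s\ge2$.

If $n\ge(s+1)k$, then
\[
n'-(k'+1)\left(s+\frac35\right)\ge\frac25k'+s(d-1)-\frac35>0,
\]
and Theorem~\ref{thm:all} gives \eqref{eq:link}.

Finally, suppose that $n>sk$ and $k\ge k_1:=(s+1)k_0$, where $k_0$ is given by Theorem~\ref{thm:main}.
If $k'\ge k_0$, then Theorem~\ref{thm:main}\,(ii) applies, since $n'>sk'+(s-1)d$.
If $k'<k_0$, then $n'\ge k\ge(k'+1)(s+1)$, and Theorem~\ref{thm:all} applies.
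\end{proof}

\end{document}
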